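\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\jcl}{jcl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\seq}{\subseteq}
\newcommand{\ns}[1]{{}^{*}{#1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
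\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Quasiminimal Blurrings of the $j$-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiminimality, Existential Closedness, Ax--Schanuel, $j$-function}
\subjclass[2020]{03C60, 11F03, 30F40}
\maketitle

\begin{abstract}
We determine all subgroups $G$ of $\PGL_2(\C)$ for which the complex field with the $j$-function blurred by $G$ is quasiminimal, answering a question of Aslanyan and Kirby. For countable $G$ there is a dichotomy: the structure is quasiminimal or it defines the real line. The alternative is decided by a sequence of subgroups attached to the Hecke correspondences. The same criterion holds when $j'$ is included. With $j''$ it is necessary, and it is sufficient when those subgroups are not discrete.

The criterion refutes the expected answer: some dense groups define the real line. On the other hand, blurring by the discrete group $\PSL_2(\Z[i])$ gives a quasiminimal expansion of the complex field with exactly two automorphisms. The analytic ingredient is an Existential Closedness theorem for $j$ and $j'$ blurred by any group which contains $\PSL_2(\Z)$ and moves a real number into the upper half-plane.
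\end{abstract}

\section{Introduction}

Write $\h$ for the upper half-plane and $j$ for the modular invariant. An expansion of the complex field is \emph{quasiminimal} if each subset of $\C$ definable in it, with parameters, is countable or has countable complement. Zilber conjectured that the exponential function gives such an expansion (see \cite{Kirby-survey}). The $j$-function does not, since its domain is definable, and so is the real line. Following Kirby's work on $\exp$ \cite{Kirby-blurred}, Aslanyan and Kirby \cite{AK} removed this defect by letting a group of M\"obius transformations act on the argument of $j$.

\begin{definition}
Let $r\in\{0,1,2\}$, and write $[f]_z:=(f(z),\ldots,f^{(r)}(z))$ for a function $f$ holomorphic near $z$. For a subgroup $G\seq\PGL_2(\C)$ put
$$\B^G_r:=\{(z,[j\circ g]_z): z\in\C,\ g\in G,\ gz\in\h\}\seq\C^{r+2}$$
and $\cM^G_r:=(\C;+,\cdot,\B^G_r)$.
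\end{definition}

In \cite{AK} the relations $\B_0^G$ and $\B_2^G$ are called $\B_j^G$ and $\B_J^G$. That paper explains why both are quasiminimal for $G=\PGL_2(C)$, where $C$ is a particular countable algebraically closed field which is closed under $j$. It ends with the following problem.

\begin{question}[{\cite[\S5.3]{AK}}]\label{question}
Which groups $G$ make $\cM_0^G$ and $\cM_2^G$ quasiminimal?
\end{question}

The answer suggested there is that $G$ should be countably infinite and not contained in $\PGL_2(\R)$. We shall see that the answer depends instead on how $G$ interacts with the Hecke correspondences.

Let $\Gamma:=\PSL_2(\Z)$ and $\cQ:=\PGL_2^+(\Q)$. The \emph{degree} of $y\in\cQ$ is the determinant of a primitive integer matrix representing it. Let $\cQ_N$ be the set of elements of $\cQ$ whose degree divides $N$.

\begin{definition}
For a subgroup $G\seq \PGL_2(\C)$ and $N\geq1$ let
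$$G_N:=\{h\in\PGL_2(\C): yhy^{-1}\,\Gamma G=\Gamma G\mbox{ for all }y\in\cQ_N\}.$$
A subgroup $K\seq\PGL_2(\C)$ is \emph{covering} if $hx\in\h$ for some $h\in K$ and $x\in\R$.
\end{definition}

When $G$ contains $\Gamma$, the group $G_N$ is simply $\bigcap_{y\in\cQ_N}y^{-1}Gy$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $G\seq\PGL_2(\C)$ be a countable group and let $r\in\{0,1\}$. The following are equivalent.
\begin{enumerate}
\item $\cM_r^G$ is quasiminimal.
\item $\R$ is not definable in $\cM_r^G$.
\item $G_N$ is covering for every $N\geq1$.
\end{enumerate}
\end{theorem}

For uncountable $G$ the structure $\cM_0^G$ is quasiminimal only in degenerate cases, described in Proposition \ref{prop-uncountable}. So Question \ref{question} is settled for the $j$-function. For two derivatives we prove the following.

\begin{theorem}\label{thm-two}
Let $G$ be countable. If some $G_N$ is not covering then $\cM_2^G$ defines $\R$. If every $G_N$ is covering and non-discrete then $\cM_2^G$ is quasiminimal.
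\end{theorem}

Here is what the criterion gives for some countable groups. Details are in Section \ref{section-examples}.

\begin{example}\label{ex}
\begin{enumerate}
\item[]
\item If $G$ fixes $\infty$, for instance if it is generated by $z\mapsto z+i$, then $\cM_0^G$ defines $\R$.
\item For each $M$ there is a dense group $G\supseteq\Gamma$ such that $G_M$ is dense but $\cM_0^G$ defines $\R$. Thus no finite part of condition (3) is sufficient.
\item If $G$ contains $\Gamma$ and a non-real translation then $\cM_0^G$ and $\cM_1^G$ are quasiminimal. This applies to the discrete groups $\PSL_2(\Z[i])$ and $\langle\Gamma,\,z\mapsto z+100i\rangle$.
\item If $\cQ\seq G\nsubseteq\PGL_2(\R)$ then $\cM_2^G$ is quasiminimal.
\end{enumerate}
\end{example}

Quasiminimality of an expansion of $\C$ is usually proved by finding many automorphisms, as in \cite{Bays-Kirby,Kirby-blurred}. For abstract structures the first-order notion is known to be weaker than its automorphism version \cite[\S1]{Kirby-survey}. Blurrings of $j$ show that the two can be very far apart.

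\begin{theorem}\label{thm-rigid}
For $G=\PSL_2(\Z[i])$ the structure $\cM_0^G$ is quasiminimal, and its only automorphisms are the identity and complex conjugation.
\end{theorem}

To prove quasiminimality we need to solve equations. Call an irreducible variety $V\seq(\C^{r+2})^n$ \emph{broad} if its projection to any $l$ of the factors has dimension at least $(r+1)l$. For $r=0,2$ this is the $j$-broadness and $J$-broadness of \cite{AK}. Denote the coordinates on the $i$-th factor by $z_i,w_i,\ldots,w_i^{(r)}$.

\begin{theorem}\label{thm-ec-intro}
Let $G\supseteq\Gamma$ be a covering group and $r\in\{0,1\}$. If $V\seq(\C^{r+2})^n$ is broad and none of the coordinates $w_i,\ldots,w_i^{(r)}$ is constant on it, then $V\cap(\B_r^G)^n$ is Zariski dense in $V$.
\end{theorem}

The Existential Closedness theorems of \cite{AK} require $G$ to be dense in $\PGL_2(\C)$ or, without derivatives, in a real group acting transitively on $\h$. In Theorem \ref{thm-ec-intro} the group may be discrete, and modular relations on $V$ are allowed. For the unblurred $j$-function on $\C\setminus\R$, Aslanyan \cite{MEC} has recently proved Existential Closedness in full, while with derivatives only special cases are known \cite{AEM}. We do not use \cite{MEC}. Our solutions must come from the group $G_N$, which need not contain $z\mapsto-z$, and they must carry a prescribed level structure.

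Solving for one variable near a real point is an idea of Eterovi\'c and Herrero \cite{EH} which is also central in \cite{MEC}. The argument for dense groups is the open mapping argument of \cite{Kirby-blurred,AK}. Predimensions and strong extensions go back to Hrushovski and Zilber, and we use them much as in \cite{Bays-Kirby,Aslanyan-adequate}. The new points are the groups $G_N$, the treatment of $j'$ near limit points inside $\h$, and a back-and-forth system on an ultrapower. The ultrapower contains elements lying in the extensions of all the groups $G_N$ at once, even when $\bigcap_NG_N$ is trivial.

Two problems are left open. We do not prove Existential Closedness with derivatives for the unblurred $j$-function. We also do not decide whether $\cM_2^G$ is quasiminimal when all $G_N$ are covering and some are discrete.

\section{Preliminaries}

\subsection{Modular polynomials and level structures}\label{subsect-level}

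The modular polynomial $\Phi_N$ is irreducible, its degree tends to infinity with $N$, and $\Phi_N(j(\tau),j(\tau'))=0$ if and only if $\tau'=y\tau$ for some $y\in\cQ$ of degree $N$ (see \cite{Lang}). Two elements of a field are \emph{modularly independent} if they satisfy no $\Phi_N$. The set $\cQ_N$ is a finite union of cosets $\Gamma y$, and $\cQ_N\Gamma=\cQ_N$. The principal congruence subgroup $\Gamma(N)$ satisfies $y\Gamma(N)y^{-1}\seq\Gamma$ for all $y\in\cQ_N$.

Throughout the paper $X:=\Gamma G$. Replacing $G$ by $X$ in the definition of $\B_r^G$ does not change the relation. The following properties are immediate from the definition of $G_N$.

\begin{lemma}\label{lem-GN}
$G_N$ is a group normalised by $\Gamma$, and $\Gamma(N)\seq G_N\seq X$. If $N$ divides $N'$ then $G_{N'}\seq G_N$.
\end{lemma}

Let $\h^\circ:=\{\tau\in\h:j(\tau)\neq0,1728\}$ and $Y_N:=\Gamma(N)\backslash\h^\circ$. This is a smooth irreducible affine curve, finite and \'etale over $\C\setminus\{0,1728\}$. According as $r=0,1,2$, let $S_N$ be
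$$\C\times Y_N,\qquad \C\times Y_N\times\C^\times,\qquad\C\times Y_N\times\C^\times\times\C.$$
Its \emph{coordinates} are $z,w,\ldots,w^{(r)}$, where $w$ is the function $j$ on $Y_N$. In particular $S_1$ is open in $\C^{r+2}$. For $h\in\PGL_2(\C)$ and $z\in\C$ with $hz\in\h^\circ$ put
$$e_N(h,z):=\bigl(z,\ \Gamma(N)hz,\ (j\circ h)'(z),\ldots,(j\circ h)^{(r)}(z)\bigr)\in S_N.$$
Let $E_N(K)$ be the set of these points with $h$ in a group $K$.

For $y\in\cQ_N$ the function $j\circ y$ is regular on $Y_N$, and so are its derivatives with respect to $w$. By the chain rule there is a morphism $\varphi_y:S_N\to\C^{r+1}$ with
\begin{equation}\label{eq-phi}
\varphi_y(e_N(h,z))=[j\circ yh]_z.
\end{equation}

\subsection{Covering groups}

\begin{lemma}\label{lem-sequence}
Given $\alpha,\xi\in\PP^1(\Q)$, there are $\gamma_m\in\Gamma(N)$ such that $\gamma_m\to\alpha$ locally uniformly on $\PP^1(\C)\setminus\{\xi\}$ and $\gamma_m^{-1}\to\xi$ locally uniformly on $\PP^1(\C)\setminus\{\alpha\}$.
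\end{lemma}
\begin{proof}
Let $u,v\in\Gamma(N)$ be parabolic elements fixing $\alpha,\xi$ respectively. Take $\gamma_m=u^mv^m$ if $\alpha\neq\xi$, and $\gamma_m=u^m$ otherwise.
\end{proof}

\begin{lemma}\label{lem-covering}
Let $K\seq\PGL_2(\C)$ be a group containing $\Gamma(N)$.
\begin{enumerate}
\item If $K$ is covering then there is $h\in K$ with $h\alpha\in\h^\circ$ for all rational $\alpha$ in some interval. Moreover, every point of $\PP^1(\C)$ is mapped into $\h$ by some element of $K$.
\item If $K$ is neither discrete nor contained in $\PGL_2(\R)$ then it is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion in (1) follows by continuity. If $u\in\Gamma(N)$ is parabolic and fixes such an $\alpha$, then $hu^mz\to h\alpha$ for every $z$, which gives the second.

In (2), the Lie algebra of the closure of $K$ is a non-zero real subalgebra of $\mathfrak{sl}_2(\C)$. It is invariant under $\Gamma(N)$, hence under $\PSL_2(\R)$ by Zariski density. The proper non-zero invariant real subspaces are the spaces $\lambda\,\mathfrak{sl}_2(\R)$ with $\lambda\in\C^\times$, and the only subalgebra among them is $\mathfrak{sl}_2(\R)$. Its normaliser is $\PGL_2(\R)$, which does not contain $K$. So the Lie algebra is $\mathfrak{sl}_2(\C)$.
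\end{proof}

\subsection{Broad varieties}

For an irreducible closed subvariety $V\seq S_N^n$ and $I\seq\{1,\ldots,n\}$, let $V_I$ be the Zariski closure of the projection of $V$ to the factors in $I$. As before, $V$ is \emph{broad} if $\dim V_I\geq(r+1)|I|$ for all $I$. It is \emph{strictly broad} if, in addition, the inequality is strict for every non-empty proper $I$.

\begin{fact}[Rado \cite{Rado}]\label{fact-rado}
Let $A_1,\ldots,A_n$ be finite families of elements of a field extension of $\C$. Suppose that $\td_\C\C(\bigcup_{i\in I}A_i)\geq s|I|$ for every $I$. Then one can choose $s$ elements from each $A_i$ so that the $sn$ chosen elements are algebraically independent.
\end{fact}

So if $V$ is broad of dimension $(r+1)n$, its function field has a transcendence basis consisting of $r+1$ coordinates from each factor. We call this a \emph{balanced basis}. Conversely, a variety with a balanced basis is broad.

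\subsection{The Ax--Schanuel theorem and the $j$-closure}

Let $\eta$ be the rational function with $j'''=\eta(j,j',j'')$.

\begin{fact}[Ax--Schanuel, {\cite[Theorem 1.3]{PT}}]\label{fact-AS}
Let $D$ be a derivation on a field of characteristic zero, with kernel $C$, and let $n\geq1$. Suppose that $Dz_i\neq0$, $w_i'\neq0$ and
\begin{equation}\label{eq-ode}
Dw_i=w_i'Dz_i,\quad Dw_i'=w_i''Dz_i,\quad Dw_i''=\eta(w_i,w_i',w_i'')Dz_i
\end{equation}
for $i=1,\ldots,n$. If the $w_i$ are pairwise modularly independent then $\td_CC(\bar z,\bar w,\bar w',\bar w'')\geq3n+1$.
\end{fact}

A \emph{$j$-derivation} is a derivation $D$ of $\C$ such that $D(j^{(s)}(\tau))=j^{(s+1)}(\tau)D\tau$ for all $\tau\in\h$ and $s=0,1,2$. For $A\seq\C$, let $\jcl(A)$ be the intersection of the kernels of the $j$-derivations that vanish on $A$.

\begin{fact}[\cite{Eterovic}, {\cite[Theorem 1.2 and \S3]{AEK}}]\label{fact-jcl}
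The set $\jcl(A)$ is an algebraically closed field, and it is countable if $A$ is. For $\tau\in\h$ we have $\tau\in\jcl(A)$ if and only if $j(\tau)\in\jcl(A)$, and in that case $j'(\tau),j''(\tau)\in\jcl(A)$.
\end{fact}

\section{Proof of Theorem \ref{thm-ec-intro}}

We need a version with level structure, which we state for all three values of $r$.

\begin{theorem}\label{thm-ec}
Let $K$ be a covering group which contains $\Gamma(N)$ and is normalised by $\Gamma$. Let $V\seq S_N^n$ be broad of dimension $(r+1)n$. If $r=2$, assume also that $K$ is dense and that no relation $\Phi_M(w_i,w_l)=0$ with $i\neq l$ holds on $V$. Then $V\cap E_N(K)^n$ is Zariski dense in $V$.
\end{theorem}

\begin{proof}[Proof for $r\leq1$]
Let $\tau$ denote a local lift to $\h$ of the $Y_N$-coordinate. For fixed $h$, the curve $z\mapsto e_N(h,z)$ is locally given by the $r+1$ equations
\begin{equation}\label{eq-leaf}
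\tau=hz\qquad\mbox{and, if $r=1$,}\qquad w'=j'(\tau)h'(z).
\end{equation}
A \emph{simple solution} is a smooth point $(e_N(h_i,z_i))_{i\leq n}$ of $V$, with all $h_i\in K$, at which the resulting $(r+1)n$ equations have independent differentials on $V$. We show by induction on $n$ that every non-empty Zariski open set $U\seq V$ contains a simple solution.

Suppose first that $\dim V_I=(r+1)|I|$ for a non-empty proper $I$, and take a balanced basis $T$. Its members with index in $I$ form a balanced basis of $V_I$. After shrinking $U$, the functions in $T$ are \'etale coordinates on $U$, and $U\to V_I$ is a submersion onto a smooth open subset. The other members of $T$ are \'etale coordinates on each fibre, so the components of the fibres have broad closures. Apply the inductive hypothesis to $V_I$, and then to a component of the fibre above the simple solution obtained. The result is a simple solution in $U$.

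From now on $V$ is strictly broad. Call a coordinate \emph{redundant} if, as a function on $V$, it is algebraic over all the other coordinates. There is at least one, and we may renumber the factors so that a given redundant coordinate has index $n$. Deleting it lowers the transcendence degree of a proper set of factors by at most one, and does not lower the total. By Fact \ref{fact-rado} there is a balanced basis $T$ which omits it. Let $t$ be the tuple of the other $r+1$ coordinates with index $n$. Shrink $U$ so that $T$ gives \'etale coordinates on it. Then $t(U)$ is Zariski open in $\C^{r+1}$.

\begin{claim}
For each $c\in t(U)$ there are $x\in U$ with $t(x)=c$ and $h_1,\ldots,h_{n-1}\in K$ as follows. The equations \eqref{eq-leaf} for the first $n-1$ factors hold at $x$, and near $x$ they cut out transversally a manifold $Z\seq U$ on which $t$ is a system of local coordinates.
\end{claim}

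For $n=1$ take $Z=U$. Otherwise let $U_c$ be a component of the fibre $t=c$. The members of $T$ with index less than $n$ are \'etale coordinates on $U_c$. Hence the projection $U_c\to S_N^{n-1}$ is an immersion, and the closure of its image is broad of dimension $(r+1)(n-1)$. By induction the image contains a simple solution. Any point $x\in U_c$ above it is as claimed.

It remains to solve the last equations on $Z$. There are three cases.

\medskip\noindent\emph{Case 1: $r=1$ and some $w_i'$ is redundant.} We omit $w_n'$, so $t=(z_n,w_n)$. By Lemma \ref{lem-covering} there are $h\in K$ and $\alpha,\xi\in\Q$ with $(\xi,j(h\alpha))\in t(U)$. Apply the claim to this point. The $Y_N$-coordinate of $x_n$ is the class of $\gamma h\alpha$ for some $\gamma\in\Gamma$. Replacing $h$ by $\gamma h\gamma^{-1}$ and $\alpha$ by $\gamma\alpha\in\PP^1(\Q)$, we may assume that it is the class of $\rho:=h\alpha$.

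Use $(z,\tau)$ near $(\xi,\rho)$ as coordinates on $Z$, where $z=z_n$. As $w_n'$ does not vanish, we can write $w_n'=-j'(\tau)q(z,\tau)^2$ with $q$ holomorphic and nowhere zero. Let $g_m:=h\gamma_m\in K$, with $\gamma_m$ from Lemma \ref{lem-sequence}. Then $g_m\to\rho$ away from $\xi$, and $g_m^{-1}\to\xi$ away from $\rho$. So for large $m$
$$g_m(\zeta)=\rho_m+\frac{s_m^2}{\zeta-\xi_m},\qquad\rho_m\to\rho,\quad\xi_m\to\xi,\quad 0\neq s_m\to0.$$
Consider the system
\begin{equation}\label{eq-ift}
z=\xi_m+\frac{s_m}{q(z,\tau)},\qquad\tau=\rho_m+s_m\,q(z,\tau).
\end{equation}
By the implicit function theorem, for large $m$ it has a solution near $(\xi,\rho)$ with invertible Jacobian. Near this solution, \eqref{eq-ift} generates the same ideal as the equations $\tau=g_mz$ and $g_m'(z)=-q^2$. Indeed,
$$g_m'(z)+q^2=\Bigl(q-\frac{s_m}{z-\xi_m}\Bigr)\Bigl(q+\frac{s_m}{z-\xi_m}\Bigr),$$
the second factor is a unit there, and $g_mz\equiv\rho_m+s_mq$ modulo the first. Thus we have a simple solution in $U$.

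\medskip\noindent\emph{Case 2: Case 1 does not apply, and some $w_i$ is redundant.} We omit $w_n$. Let $r=0$, and apply the claim at a rational $\xi\in t(U)$. Then $Z$ is a disc with coordinate $z=z_n$, on which $\tau=\tau(z)\in\h$ is holomorphic. With $\gamma_m$ as in Lemma \ref{lem-sequence}, the functions $z-\gamma_m^{-1}\tau(z)$ converge uniformly to $z-\xi$ near $\xi$. By Hurwitz's theorem they have simple zeros $\zeta_m\to\xi$ for large $m$. These are simple solutions.

If $r=1$ then $w_n'$ is not redundant, so $V=V_0\times\C^\times$ with $w_n'$ the coordinate on the second factor. There are a non-empty open set $U_0\seq V_0$ and a monic polynomial $P$ in $w_n'$, with coefficients regular on $U_0$, such that $U$ contains the part of $U_0\times\C^\times$ where $P\neq0$. Apply the claim to $U_0\times\C^\times$ at a point $(\xi,1)$ with $\xi$ rational. The equations for the first $n-1$ factors do not involve $w_n'$, so they cut out a disc in $U_0$ with coordinate $z_n$. Find $\zeta_m$ on this disc as above, and put $w_n':=j'(\tau(\zeta_m))\gamma_m'(\zeta_m)$. This is a simple solution. Since $(\gamma_m^{-1})'\to0$ locally uniformly on $\h$, we have $w_n'\to\infty$. So the solution lies in $U$ for large $m$.

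\medskip\noindent\emph{Case 3: only coordinates $z_i$ are redundant.} The other $(r+1)n$ coordinates are then algebraically independent over $\C(\bar z)$, so every $z_i$ is constant. Strict broadness forces $n=1$, and $V$ is a fibre $z=z_0$ of $S_N$. Here every solution is simple.

Take $h$ and $\alpha\neq z_0$ as in Lemma \ref{lem-covering}(1), and a parabolic $u\in\Gamma(N)$ fixing $\alpha$. Then $hu^mz_0\to h\alpha$ and $(hu^m)'(z_0)\to0$. So the solutions accumulate at the class of $h\alpha$ in $Y_N$ if $r=0$, and at the point $(h\alpha,0)$ of $Y_N\times\C$ if $r=1$. This happens for infinitely many classes $h\alpha$. A proper Zariski closed subset of $V$ has only finitely many limit points of this form, so the solutions are Zariski dense.
\end{proof}

\begin{proof}[Proof for $r=2$]
Locally, a point of $S_N$ has the form $e_N(g,z)$ for a unique $g\in\PGL_2(\C)$ once the lift $\tau$ is chosen, and $g$ depends holomorphically on the point. This gives local holomorphic maps $\Theta:V\to\PGL_2(\C)^n$ between spaces of dimension $3n$. The tangent vectors killed by $d\Theta$ are those satisfying \eqref{eq-ode}.

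If there were a non-zero such vector at a general point, there would be a non-zero $\C$-linear derivation $D$ of $\C(V)$ satisfying \eqref{eq-ode}. Let $I:=\{i:Dz_i\neq0\}$, which is non-empty. The kernel of $D$ contains all coordinates with index outside $I$, so it has transcendence degree at least $3(n-|I|)$ by broadness. By Fact \ref{fact-AS}, $\C(V)$ has transcendence degree at least $3|I|+1$ over that kernel. This contradicts $\dim V=3n$.

So $\Theta$ is an open map near a general point of $V$, and its image meets the dense set $K^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ec-intro}]
By assumption $V$ meets $S_1^n$. Choose $r+1$ coordinates from each factor as in Fact \ref{fact-rado}, and extend them to a transcendence basis of $\C(V)$. Any non-empty open set $U\seq V\cap S_1^n$ can be shrunk so that this basis gives \'etale coordinates on it. Fix the values of the added coordinates, and take a component of the resulting non-empty slice of $U$. Its closure in $S_1^n$ is broad of dimension $(r+1)n$. Now apply Theorem \ref{thm-ec} with $N=1$ and $K=G$.
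\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-two}}

Until Section \ref{subsect-uncountable} the group $G$ is countable. A quasiminimal structure cannot define $\R$. So, in view of Lemma \ref{lem-covering}(2), both theorems follow from Propositions \ref{prop-reals} and \ref{prop-qm} below.

\subsection{Defining the real line}

\begin{proposition}\label{prop-reals}
If some $G_N$ is not covering then $\R$ is definable in $\cM_r^G$ for each $r$.
\end{proposition}
\begin{proof}
The relation $\B:=\B_0^G$ is a projection of $\B_r^G$, so we may assume $r=0$. For $\tau\in\h$ we have
\begin{equation}\label{eq-fibre}
\{u:\B(u,j(\tau))\}=\C\cap X^{-1}\tau.
\end{equation}
Let $k_0$ be a countable algebraically closed field with $G\seq\PGL_2(k_0)$.

We first show that $X$ is definable. Choose $\tau_1,\ldots,\tau_4\in\h$ algebraically independent over $k_0$. Every $m\in X$ satisfies $\B(m^{-1}\tau_i,j(\tau_i))$ for $i=1,\ldots,4$. Conversely, let $m\in\PGL_2(\C)$ satisfy these conditions, so that $m^{-1}\tau_i=x_i^{-1}\tau_i$ with $x_i\in X$. Then the tuples $(\tau_i)$ and $(x_i^{-1}\tau_i)$ have the same cross-ratio. By algebraic independence this is an identity of rational functions in four variables. Setting the $i$-th and $l$-th variables equal makes one cross-ratio degenerate, hence also the other, and so $x_i=x_l$. Therefore $m=x_1\in X$.

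Let $R$ be a set of representatives for $\Gamma\backslash\cQ_N$ containing $1$. The set $\{(j(y\tau))_{y\in R}:\tau\in\h\}$ is an algebraic curve. Let $\Omega$ be the set of $z\in\C$ for which there is a point $(w_y)_{y\in R}$ on this curve with
$$\{u:\B(u,w_y)\}=\C\cap X^{-1}yz\qquad\mbox{for all }y\in R.$$
Then $\Omega$ is definable. We claim that
\begin{equation}\label{eq-omega}
\C\cap G_N\h\ \seq\ \Omega\ \seq\ G_N\h\cup k_0.
\end{equation}

If $\tau=hz\in\h$ with $h\in G_N$, then $X^{-1}y\tau=X^{-1}(yhy^{-1})yz=X^{-1}yz$. So $z\in\Omega$ by \eqref{eq-fibre}.

Conversely, let $z\in\Omega\setminus k_0$, with witness $(j(y\tau))_y$. Taking $y=1$ shows that $\tau=hz$ for some $h\in X$. Then $X^{-1}yhz=X^{-1}yz$ for all $y\in R$. As $z$ is transcendental over $k_0$, this gives $X^{-1}yh=X^{-1}y$, that is, $yhy^{-1}X=X$. Since $\Gamma X=X$, the same holds for all $y\in\cQ_N$. Thus $h\in G_N$, which proves \eqref{eq-omega}.

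Since $G_N$ is not covering, $G_N\h$ is disjoint from $\R$, and it contains $\h$. Hence the definable set $R':=\{t:t\notin\Omega,\ -t\notin\Omega\}$ is a co-countable subset of $\R$. It follows that $\R=R'+R'$ is definable.
\end{proof}

\subsection{Threads and predimension}

\begin{proposition}\label{prop-qm}
Suppose that every $G_N$ is covering and, if $r=2$, that every $G_N$ is dense. Then $\cM_r^G$ is quasiminimal.
\end{proposition}

The proof occupies this subsection and the next. Fix a formula in one free variable, with parameters. Let $C_0$ be the $j$-closure of a countable set, chosen so that $C_0$ contains the parameters, $G\seq\PGL_2(C_0)$, and all the varieties $S_N$, the maps between them and the morphisms $\varphi_y$ are defined over $C_0$. We shall show that all elements of $\C\setminus C_0$ have the same type over $C_0$.

Take an ultrapower by a non-principal ultrafilter on the natural numbers, and write $\ns{Y}$ for the ultrapower of an object $Y$. It is $\aleph_1$-saturated. Put $F:=\ns{\C}$ and $k:=\ns{C_0}$. We keep the notation $j$ and $e_N$ for the extended maps. The letters $N$ and $n$ denote standard integers, and modular independence refers to the standard modular polynomials.

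Call a subfield $k'\seq F$ \emph{closed} if it is an ultraproduct of countable fields of the form $\jcl(A)$ containing $C_0$. Closed fields are algebraically closed proper subfields of $F$. The field $k$ is closed, and every finite subset of $F$ lies in a closed field.

\begin{definition}
A \emph{thread} is a sequence $p=(p_N)_{N\geq1}$ of points $p_N\in\ns{E_N(G_N)}$, compatible with the maps $S_{N'}\to S_N$, whose coordinate $z(p)$ is not in $k$. A finite tuple of threads is \emph{independent} if their coordinates $w(p)$ are pairwise modularly independent.
\end{definition}

We write $k(\bar p)$ for the field generated over $k$ by the coordinates of the threads in $\bar p$. All the points $p_N$ are algebraic over this field. If $p_1=e_1(h,z)$ with $h\in\ns{G_1}$, and $\tau=hz$, then $h\in\PGL_2(k)$ and so
$$k(p)=k(\tau,j(\tau),\ldots,j^{(r)}(\tau)).$$
By Fact \ref{fact-jcl}, a closed field which contains $z(p)$ or $w(p)$ contains $k(p)$. Also, if $p$ and $q$ are not independent then $z(q)\in k(p)$, because the corresponding points $\tau$ differ by an element of $\ns{\cQ}\seq\PGL_2(k)$.

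\begin{lemma}\label{lem-threads}
\begin{enumerate}
\item[]
\item Every $z\in F\setminus k$ is $z(p)$ for some thread $p$.
\item Let $k'$ be closed, and let $\bar p$ be an independent tuple of $n\geq1$ threads whose $z$-coordinates lie outside $k'$. Then $\td_{k'}k'(\bar p)\geq(r+1)n+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lem-covering}, for each $N$ there is $h\in\ns{G_N}$ with $hz\in\ns{\h}$. As $hz\notin k$, it lies in $\ns{\h^\circ}$. By Lemma \ref{lem-GN}, $E_{N'}(G_{N'})$ maps into $E_N(G_N)$ when $N$ divides $N'$. So saturation gives a compatible sequence.

(2) Let $\tau_1,\ldots,\tau_n\notin k'$ correspond to the threads as above. The $j$-derivations vanishing on a given set form a vector space. Hence one of them is non-zero at each of finitely many given points outside the $j$-closure of that set. Taking an ultraproduct gives a derivation $D$ of $F$ which vanishes on $k'$, obeys the chain rule for $j,j',j''$, and has all $D\tau_i\neq0$. By Fact \ref{fact-AS}, the $\tau_i$ and the values of $j,j',j''$ at them have transcendence degree at least $3n+1$ over $k'$. Now discard $2-r$ derivatives for each $i$.
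\end{proof}

For an independent tuple $\bar p$ define
$$\delta(\bar p):=\td_kk(\bar p)-(r+1)|\bar p|,\qquad\delta(\bar q/\bar p):=\delta(\bar p\bar q)-\delta(\bar p).$$
Call $\bar p$ \emph{strong} if $\delta(\bar q/\bar p)\geq0$ whenever $\bar p\bar q$ is independent. By Lemma \ref{lem-threads}, $\delta(\bar p)\geq1$ for non-empty $\bar p$. A single thread has $\delta\leq1$, since $\dim S_1=r+2$. Therefore the empty tuple and every single thread are strong. If $\bar p$ is strong and $\delta(\bar q/\bar p)=0$, then $\bar p\bar q$ is strong.

\subsection{The back-and-forth system}

Let $\cI$ be the family of $k$-isomorphisms
$$f:A=k(\bar p)^{\alg}\longrightarrow A'=k(\bar p')^{\alg}$$
such that $\bar p$ and $\bar p'$ are strong tuples and $f(\bar p_N)=\bar p'_N$ for every $N$. It contains the identity of $k$ and is closed under inverses.

\begin{lemma}\label{lem-preserve}
Every $f\in\cI$ preserves the relation $\ns{\B_r^G}$.
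\end{lemma}
\begin{proof}
Let $b=(u,[j\circ g]_u)$ have coordinates in $A$, where $g\in\ns{G}$. If $u\in k$ then $b\in k^{r+2}$ and $f(b)=b$.

Otherwise put $\tau:=gu$. The sequence $s=(e_N(1,\tau))_N$ is a thread with coordinates in $A$. If $\bar ps$ were independent then $\delta(s/\bar p)$ would be negative. So $\Phi_N(j(\tau),w(p))=0$ for some $N$ and some $p$ in $\bar p$. Write $p_N=e_N(h,z)$ with $h\in\ns{G_N}$. Then $\tau=\gamma yhz$ for some $\gamma\in\ns{\Gamma}$ and some standard $y\in\cQ_N$. Put
$$x:=(yhy^{-1})^{-1}\gamma^{-1}g,\qquad m:=y^{-1}x.$$
By the definition of $G_N$ we have $x\in\ns{X}$, and in particular $m\in\PGL_2(k)$. Moreover $mu=z$ and $yhm=\gamma^{-1}g$, so that
$$b=(m^{-1}z,\ [j\circ yhm]_{m^{-1}z}).$$
By \eqref{eq-phi} and the chain rule, this expresses $b$ as the value at $p_N$ of a rational map defined over $k$. The map depends only on $y$ and $m$.

Write $f(p_N)=e_N(h',z')$ with $h'\in\ns{G_N}$. Then
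$$f(b)=(m^{-1}z',\ [j\circ yh'm]_{m^{-1}z'}).$$
As $yh'm=(yh'y^{-1})x\in\ns{X}$, we conclude that $f(b)\in\ns{\B_r^G}$.
\end{proof}

\begin{lemma}\label{lem-zero}
Let $f\in\cI$ be as above and let $\bar p\bar q$ be independent. If $\delta(\bar q/\bar p)=0$, then $f$ extends to a member of $\cI$ with domain $k(\bar p\bar q)^{\alg}$.
\end{lemma}
\begin{proof}
By induction on $n:=|\bar q|$ we may assume that every non-empty proper subtuple of $\bar q$ has positive predimension over $\bar p$. Let $V_N\seq S_N^n$ be the locus of $\bar q_N$ over $A$, and let $V_N':=f(V_N)$. These varieties are irreducible and strictly broad of dimension $(r+1)n$. The maps $V'_{N'}\to V_N'$ are dominant.

The $k$-points of $V_1'$ are not Zariski dense in it. Otherwise $V_1'$, and hence $V_1$, would be defined over $k$. That would give $\delta(\bar q)\leq0$, contrary to Lemma \ref{lem-threads}. So there is a non-empty Zariski open set $U\seq V_1'$ with the following two properties.
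\begin{itemize}
\item $U$ has no $k$-points.
\item For every non-empty proper $I$, the fibres of $U\to S_1^I$ have dimension less than $(r+1)(n-|I|)$.
\end{itemize}
The second uses strict broadness.

We look for a compatible sequence $\bar q'_N\in V_N'\cap\ns{E_N(G_N)}^n$ with $\bar q_1'\in U$. We also require its $w$-coordinates to be modularly independent of one another and of those of $\bar p'$. Each of these countably many inequations holds on a non-empty open subset of $V_1'$, because $\bar p\bar q$ is independent.

Any finitely many of the conditions can be met by applying Theorem \ref{thm-ec}, with $K=G_N$, to a single $V_N'$. The theorem transfers to $F$, since irreducibility and dimension are definable in algebraic families. When $r=2$ and $n\geq2$ we must also exclude modular relations of non-standard degree on $V_N'$. By strict broadness no $w_i$ is constant. So the closure of the image of $V_N'$ under $(w_i,w_l)$ is the plane or a curve of standard degree, and it cannot lie in an irreducible curve of non-standard degree. Thus the sequence exists by saturation.

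Let $I:=\{i:z(q_i')\in k\}$. For $i\in I$ all coordinates of $q_i'$ lie in $k$. As $U$ has no $k$-points, $I$ is a proper subset. The $q_i'$ with $i\notin I$ are threads, and together with $\bar p'$ they are independent. If $I$ were non-empty, they would lie in a fibre of the projection to $S_1^I$ above a $k$-point. By the choice of $U$ their predimension over $\bar p'$ would be negative. Since $\bar p'$ is strong, $I$ is empty.

So $\bar p'\bar q'$ is an independent tuple of threads. Using again that $\bar p'$ is strong, we get $\td_{A'}A'(\bar q')\geq(r+1)n$. Hence $\bar q'_N$ is generic in $V_N'$ over $A'$ for every $N$, and $\delta(\bar q'/\bar p')=0$. The compatible isomorphisms $A(\bar q_N)\to A'(\bar q'_N)$ extend to the algebraic closures, and the result belongs to $\cI$.
\end{proof}

\begin{lemma}\label{lem-forth}
For all $f\in\cI$ and $a\in F$, some extension of $f$ in $\cI$ is defined at $a$.
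\end{lemma}
\begin{proof}
We may assume that $a\notin A$. Take a thread $q$ with $z(q)=a$. Then $\bar pq$ is independent. If $q$ belongs to a tuple $\bar q$ with $\bar p\bar q$ independent and $\delta(\bar q/\bar p)=0$, then Lemma \ref{lem-zero} applies. Otherwise $\delta(q/\bar p)=1$ and $\bar pq$ is strong.

In this case choose a closed field $k'\supseteq A'$ and a thread $q'$ with $z(q')\notin k'$. Then $\bar p'q'$ is independent. Given an independent tuple $\bar p'q'\bar s$, split $q'\bar s$ into a part $\bar s_0$ with coordinates in $k'$ and a part $\bar s_1$ with $z$-coordinates outside $k'$. We have $\delta(\bar s_0/\bar p')\geq0$ because $\bar p'$ is strong. As $\bar s_1$ contains $q'$, Lemma \ref{lem-threads} gives $\delta(\bar s_1/\bar p'\bar s_0)\geq1$. Hence $\delta(q'/\bar p')=1$ and $\bar p'q'$ is strong.

For every $N$, the points $q_N$ and $q_N'$ are therefore generic in the irreducible variety $S_N$ over $A$ and $A'$ respectively. So $f$ extends to a member of $\cI$ sending $q$ to $q'$.
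\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-qm}]
By Lemmas \ref{lem-preserve} and \ref{lem-forth}, $\cI$ is a back-and-forth system on $\ns{\cM_r^G}$, so its members are elementary maps. Let $z,z'\in\C\setminus C_0$, and choose threads $p,p'$ with these $z$-coordinates. Both are strong, and $p_N,p_N'$ are generic in $S_N$ over $k$ for all $N$. So some member of $\cI$ sends $z$ to $z'$. It fixes $C_0$, so the set defined by our formula is contained in $C_0$ or contains $\C\setminus C_0$.
\end{proof}

\subsection{Uncountable groups}\label{subsect-uncountable}

A M\"obius transformation is determined by its values at three points. So for uncountable $G$, the set $\Sigma$ of points of $\PP^1(\C)$ with countable orbit has at most two elements.

\begin{proposition}\label{prop-uncountable}
For uncountable $G$, the structure $\cM_0^G$ is quasiminimal if and only if $\B_0^G\supseteq(\C\setminus\Sigma)\times\C$.
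\end{proposition}
\begin{proof}
The fibre of $\B_0^G$ above $w=j(\tau)$ is $\C\cap G\Gamma\tau$. It is uncountable, since $\Gamma\tau\nsubseteq\Sigma$. If it is co-countable, then the complement of $G\Gamma\tau$ in $\PP^1(\C)$ is a countable $G$-invariant set, and so lies in $\Sigma$.

Conversely, if the inclusion holds then $\B_0^G$ is the union of $(\C\setminus\Sigma)\times\C$ and a countable set. It is then preserved by all field automorphisms over some countable subfield. This implies quasiminimality.
\end{proof}

The condition holds, for instance, for the group of all affine maps, where $\B_0^G=\C^2$.

\section{Examples and automorphisms}\label{section-examples}

\subsection{The groups of Example \ref{ex}}

(1) If $G$ fixes $\infty$ then $X\infty=\PP^1(\Q)$. The group $G_1$ preserves this set, so it lies in $\PGL_2(\R)$ and is not covering.

(2) Choose a dense sequence $g_1,g_2,\ldots$ in $\PGL_2(\C)$, represented by matrices with algebraically independent entries. Together with $\cQ$ they generate the free product of $\cQ$ and a free group. Indeed, substitute high powers of loxodromic elements with generic fixed points into a non-trivial reduced word. The ping-pong argument shows that its value is not $1$, so its value at the generic tuple $(g_i)$ is not $1$ either.

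Thus the conjugates $yg_iy^{-1}$, for $y\in\cQ$, freely generate a normal subgroup with complement $\cQ$. Let $\mathcal{N}$ be generated by those with $y\in\cQ_M$, and put $G:=\mathcal{N}\Gamma$. This is a group, and $G_M$ contains every $g_i$, so it is dense. Let $y_0\in\cQ$ have prime degree $\ell$ not dividing $M$. Then $y_0\cQ_M\cap\cQ_M=\emptyset$, so $y_0\mathcal{N}y_0^{-1}\cap\mathcal{N}$ is trivial. It follows that $G_\ell\seq\Gamma$, which is not covering.

(3) Let $u\in G$ be a non-real translation. Every $y\in\cQ_N$ is $\gamma y_0$ with $\gamma\in\Gamma$ and $y_0z=(az+b)/d$, where $a,b,d$ are integers and $ad$ divides $N$. Then $yu^Ny^{-1}=\gamma u^{Na/d}\gamma^{-1}\in G$. So $u^{\pm N}\in G_N$, and $G_N$ is covering.

(4) Here $G_N=G$ for all $N$, and $G$ is dense by Lemma \ref{lem-covering}(2).

\subsection{Proof of Theorem \ref{thm-rigid}}

Let $G=\PSL_2(\Z[i])$ and $\B=\B_0^G$. Quasiminimality is a case of Example \ref{ex}(3). The group $G$ contains $z\mapsto-z$ and is stable under complex conjugation. Since $\overline{j(\tau)}=j(-\bar\tau)$, complex conjugation preserves $\B$.

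For $y\in\cQ$ of prime degree $\ell$, consider the formula
$$\psi_y(z,w):\qquad\exists v\ \bigl(\Phi_\ell(w,v)=0\ \wedge\ \B(yz,v)\bigr).$$
Let $\Omega$ be the set of transcendental numbers $z$ for which there is a single $w$ satisfying $\B(z,w)$ and all the formulas $\psi_y(z,w)$. These formulas have no parameters, so $\Omega$ is invariant under every automorphism. We show that $\Omega$ is the set of non-real transcendental numbers.

If $\pm z\in\h$ is transcendental, then $w=j(\pm z)$ and $v=j(\pm yz)$ show that $z\in\Omega$.

Conversely, let $z\in\Omega$, with witness $w=j(hz)$ where $h\in G$. The formula $\psi_y$ gives $y'\in\cQ$ of degree $\ell$ and $g\in G$ with $y'hz=gyz$. As $z$ is transcendental, $y'h=gy$. Represent $g,h$ by matrices in $\SL_2(\Z[i])$ and $y,y'$ by integer matrices of determinant $\ell$. Then $y'h=\pm gy$ as matrices.

Take $\ell\equiv3\bmod4$, so that $\Z[i]/(\ell)=\mathbb{F}_{\ell^2}$ and complex conjugation reduces to the Frobenius map. Modulo $\ell$, the matrix $h$ maps the kernel of $y$ onto the kernel of $y'$. Both kernels are lines defined over $\mathbb{F}_\ell$, and every such line is the kernel of some $y$. So the reduction of $h$ preserves $\PP^1(\mathbb{F}_\ell)$. Hence $\bar h^{-1}h$ fixes $\PP^1(\mathbb{F}_\ell)$ pointwise, and it is congruent to $\pm1$ modulo $\ell$. This holds for infinitely many $\ell$, so $\bar h=\pm h$. Therefore $h\in\PGL_2(\R)$, and $z\notin\R$ because $hz\in\h$.

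It follows that every automorphism preserves the set of real transcendental numbers. Each real number is a sum of two of these, so every automorphism preserves $\R$. It then restricts to the identity on $\R$, and is the identity or complex conjugation. \qed

\subsection{Remarks on the second derivative}

In Proposition \ref{prop-qm} the density of the groups $G_N$ is used only to apply Theorem \ref{thm-ec}. A positive answer to the following question would therefore extend Theorem \ref{thm-main} to $r=2$.

\begin{question}
Does Theorem \ref{thm-ec} hold for $r=2$ without the assumption that $K$ is dense?
\end{question}

Our argument for $r=1$ does not extend directly. Along the solutions of \eqref{eq-ift} the first derivative of $j\circ g_m$ stays bounded, but the second tends to infinity.

\begin{thebibliography}{AEM23}

\bibitem[Asl22]{Aslanyan-adequate} V. Aslanyan, \emph{Adequate predimension inequalities in differential fields}, Ann. Pure Appl. Logic 173 (2022); arXiv:1803.04753.

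\bibitem[Asl26]{MEC} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.

\bibitem[AEK23]{AEK} V. Aslanyan, S. Eterovi\'c and J. Kirby, \emph{A closure operator respecting the modular $j$-function}, Israel J. Math. 253 (2023); arXiv:2010.00102.

\bibitem[AEM23]{AEM} V. Aslanyan, S. Eterovi\'c and V. Mantova, \emph{Equations involving the modular $j$-function and its derivatives}, arXiv:2312.09974.

\bibitem[AK22]{AK} V. Aslanyan and J. Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math. 73 (2022); arXiv:2005.10167.

\bibitem[BK18]{Bays-Kirby} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018), 493--549.

\bibitem[Ete18]{Eterovic} S. Eterovi\'c, \emph{A Schanuel property for $j$}, Math. Log. Q. 64 (2018); arXiv:1701.05841.

\bibitem[EH21]{EH} S. Eterovi\'c and S. Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1907.09858.

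\bibitem[Kir19]{Kirby-blurred} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. 25 (2019); arXiv:1705.04574.

\bibitem[Kir23]{Kirby-survey} J. Kirby, \emph{Around Zilber's quasiminimality conjecture}, arXiv:2306.05811.

\bibitem[Lan87]{Lang} S. Lang, \emph{Elliptic Functions}, second edition, Springer, 1987.

\bibitem[PT16]{PT} J. Pila and J. Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. 165 (2016), 2587--2605.

\bibitem[Rad42]{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford 13 (1942), 83--89.

\end{thebibliography}

\end{document}
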